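# Preprocessing Vertex-Deletion Problems: Optimal Exponents for Low-Rank Adjacencies

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Π-free Deletion parameterized by the size $x$ of a vertex cover. Jansen and de Kroon gave a kernel with $O((x+p(x))x^{c})$ vertices, and hence $O((x+p(x))x^{c+1})$ bits, when Π is characterized by rank-$c$ adjacencies and its minimal graphs contain an edge and have order at most $p$ of their vertex cover number. Under the same hypotheses we give a randomized compression into $O((x+p(x))x^{c}\log x)$ bits. Its exponent is optimal unless NP ⊆ coNP/poly.

We also give a deterministic reduction rule, based on submodular minimization, that improves all five of their applications. The number of vertices drops from $O(x^5)$ to $O(x^3)$ for Perfect Deletion and Wheel-free Deletion, and from $O(x^4)$ to $O(x^2)$ for Even-hole-free Deletion. We prove matching conditional lower bounds on the bit size of these three kernels. For AT-free Deletion and Interval Deletion the number of vertices drops from $O(x^9)$ to $O(x^2\log x)$.

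## 1 Introduction

**Background.** A kernelization shrinks an instance of a hard problem in polynomial time, until its size is bounded by a function of a parameter. Once a polynomial bound is known, one asks for the best exponent. We study this question for the following problem, where Π is a fixed set of graphs.

> **Π-free Deletion**  **Parameter:** $x=|X|$
>
> **Input:** A graph $G$ with a vertex cover $X$, and an integer $k$.
>
> **Question:** Can at most $k$ vertices be deleted from $G$ so that no induced subgraph belongs to Π?

Fomin, Jansen and Pilipczuk [6] obtained polynomial kernels when each vertex of a forbidden graph has only a few adjacencies that matter. Jansen and de Kroon [9] relaxed this to a linear-algebraic condition, *characterization by rank-$c$ adjacencies*. Their theorem gave the first polynomial kernel for Perfect Deletion under this parameter. They asked whether the exponents of their five applications are tight.

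**Results.** Our first result saves a factor $x/\log x$ in the bit size of their theorem, with no further assumption on Π (Theorem 3). The algorithm is randomized with one-sided error, and it outputs an instance of a different problem.

This is the best possible exponent. For all integers $c\ge3$ and $q\ge1$, some property of rank $c$ with $p(x)=O(x^q)$ has no compression into $O(x^{c+q-\varepsilon})$ bits unless NP ⊆ coNP/poly. The saving also cannot be obtained by discarding more vertices outside the cover (Theorem 4).

Our second result is a deterministic kernelization theorem (Theorem 6). It gives the bounds in Table 1.

| Problem | Vertices in [9] | Vertices here | Bits here | Lower bound proved here |
|---|---|---|---|---|
| Perfect Deletion | $O(x^5)$ | $O(x^3)$ | $O(x^4)$ | $x^{4-\varepsilon}$ bits |
| Even-hole-free Deletion | $O(x^4)$ | $O(x^2)$ | $O(x^3)$ | $x^{3-\varepsilon}$ bits |
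| Wheel-free Deletion | $O(x^5)$ | $O(x^3)$ | $O(x^4)$ | $x^{4-\varepsilon}$ bits |
| AT-free Deletion | $O(x^9)$ | $O(x^2\log x)$ | $O(x^3\log x)$ | $\Omega(x^2)$ vertices for pruning |
| Interval Deletion | $O(x^9)$ | $O(x^2\log x)$ | $O(x^3\log x)$ | $\Omega(x^2)$ vertices for pruning |

*Table 1. Deterministic kernels. The bit lower bounds hold for every $\varepsilon>0$ unless NP ⊆ coNP/poly. Pruning means discarding vertices outside $X$.*

For the first three problems this determines the optimal exponent of the bit size. It also determines the optimal exponent of the number of vertices, among kernels whose output parameter is $O(x)$. For the last two problems we prove optimality only among pruning kernels, and only up to the logarithm.

**Related work.** The compression combines the replacement argument of [9] with standard fingerprinting by polynomial evaluation. The deterministic rule is a submodular version of the exchange argument behind crown reductions [2] and the expansion lemma [16]. Jansen and Pieterse [10] used low-degree polynomials for sparsification.

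Our lower bounds rest on a lemma of Dell and van Melkebeek [4]. Reading a table entry through a circuit also appears in recent lower bounds for Feedback Vertex Set [15]. Gluing forbidden graphs onto the edges of a Vertex Cover instance is standard; see [12, 17]. The geometric construction in Appendix A.4 follows the idea of the dense Ruzsa–Szemerédi graphs of Alon, Moitra and Sudakov [1].

**Organization.** Section 2 fixes notation and recalls the earlier theorem. Section 3 develops the general results, and Section 4 applies them. Section 5 lists what remains open. Statements marked ★ are proved in the appendix.

## 2 Preliminaries

**Notation.** Graphs are finite and simple. We write $[n]=\{1,\dots,n\}$ and $[i,j]=\{i,\dots,j\}$. For a graph $G$ with vertex cover $X$, we put $Y=V(G)\setminus X$ and assume $x=|X|\ge2$.

A graph is *Π-free* if none of its induced subgraphs is in Π. An *obstruction* is a graph in Π with no proper induced subgraph in Π. We write $\operatorname{opt}(G)$ for the least number of vertex deletions that make $G$ Π-free.

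A *hole* is an induced cycle of length at least four, and an *anti-hole* is the complement of one. A graph is perfect exactly when it has no odd hole and no odd anti-hole [3]. The *wheel* $W_n$, for $n\ge3$, is an $n$-cycle plus a vertex adjacent to all of it. Three vertices form an *asteroidal triple* (AT) if any two are joined by a path containing no neighbor of the third. *False twins* are vertices with equal open neighborhoods.

**Parameterized complexity.** A *compression* is a polynomial-time map from instances to strings that sends exactly the yes-instances into a fixed language $L$. Its size is the output length as a function of the parameter. A *kernel* is a compression into the same problem.

A *randomized compression* always sends yes-instances into $L$, and sends each no-instance outside $L$ with probability at least $1/2$. This includes deterministic compressions and kernels.

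A *pruning kernel* outputs $(G[X\cup Y'],X,k)$ for some $Y'\subseteq Y$. An instance with $N$ vertices and a cover of size $O(x)$ can be stored in $O(Nx)$ bits.

**Previous kernelization framework.** Fix $c\ge1$. The *incidence vector* $\operatorname{inc}(y)$ of $y\in Y$ is a vector over $\mathbb F_2$. It has a coordinate for each pair of disjoint sets $Q,R\subseteq X$ with $|Q|+|R|\le c$. That coordinate is 1 exactly when $y$ is adjacent to all of $R$ and to none of $Q$.

**Definition 1** ([9]). Π is *characterized by rank-$c$ adjacencies* if the following holds for every graph $H$ with vertex cover $X$, every $D\subseteq V(H)\setminus X$ and every vertex $v\notin D\cup X$. If $H-D\in\Pi$ and $\operatorname{inc}(v)=\sum_{u\in D}\operatorname{inc}(u)$, then $H-v-(D\setminus D')\in\Pi$ for some $D'\subseteq D$.

**Theorem 2** ([9]). *Suppose that*

1. *Π is characterized by rank-$c$ adjacencies,*
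2. *no graph in Π is edgeless, and*
3. *for some non-decreasing polynomial $p:\mathbb N\to\mathbb N$, every obstruction with vertex cover number $s$ has at most $p(s)$ vertices.*

*Then Π-free Deletion has a pruning kernel with $O((x+p(x))x^c)$ vertices.*

## 3 Framework based on fingerprints and potentials

### 3.1 A generic compression

The kernel of Theorem 2 consists of many disjoint bases of incidence vectors. We store only one basis. About the other vertices we need to know only which small deletions change the span, and one fingerprint per basis vector records this.

**Theorem 3.** *Under the hypotheses of Theorem 2, Π-free Deletion has a randomized compression into $O((x+p(x))x^c\log x)$ bits. It never errs on yes-instances, and errs on a no-instance with probability at most $2^{-x}$.*

*Proof.* If $k\ge x$ the answer is yes, so assume $k<x$. After applying Theorem 2, we may identify $Y$ with $[N]$, where $N$ is polynomial in $x$. Put
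$$\ell=x+p(x),\qquad m=x+\lceil(\ell+1)\log_2(N+1)\rceil .$$

Choose $B\subseteq Y$ whose incidence vectors form a basis for those of $Y$. Then $|B|=O(x^c)$. For $z\in Y$, write $\operatorname{inc}(z)=\sum_{b\in B}\mu_{zb}\operatorname{inc}(b)$. Choose $\theta\in\mathbb F_{2^m}$ uniformly at random and compute
$$h_b=\sum_{z\in Y}\mu_{zb}\,\theta^z\qquad(b\in B).$$

The output, which we call the *sketch*, consists of $k$, $N$, the labeled graph $G[X\cup B]$, the element $\theta$, and all $h_b$. It is computed in polynomial time and has $O(x^2+x^c(x+m))$ bits, as required. Let $L$ consist of all sketches of yes-instances, for any numbering, basis and $\theta$. Then yes-instances are always accepted.

For $T\subseteq Y$ with $|T|\le\ell$, define
$$g_T(\Theta)=\sum_{z\in T}\Theta^z+\sum_{b\in T\cap B}\ \sum_{z\in Y}\mu_{zb}\Theta^z\ \in\mathbb F_2[\Theta].$$
Call $\theta$ *good* if it is not a root of any nonzero $g_T$. There are at most $(N+1)^\ell$ sets $T$, and each $g_T$ has degree at most $N$. So $\theta$ is good with probability at least $1-2^{-x}$.

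Suppose that $\theta$ is good and that a yes-instance $(G',X,k)$ has the same sketch. We show that $(G,X,k)$ is a yes-instance. Write $z'$ for the vertex of $G'-X$ with number $z$. Note that $\operatorname{inc}(b')=\operatorname{inc}(b)$ for $b\in B$.

**Claim.** *If $U\subseteq Y$, $|U|\le\ell$ and $y\in Y\setminus U$, then $\operatorname{inc}(y)$ lies in the span of $\{\operatorname{inc}(z'):z\in Y\setminus U\}$.*

*Proof of claim.* Otherwise some linear functional $f$ vanishes on these vectors and has $f(\operatorname{inc}(y))=1$. Let $T=\{z:f(\operatorname{inc}(z'))=1\}$, so that $T\subseteq U$. If $\mu'_{zb}$ are the basis coefficients in $G'$, then $f(\operatorname{inc}(z'))=\sum_{b\in T\cap B}\mu'_{zb}$. Multiplying by $\theta^z$ and summing over $z$ gives
$$\sum_{z\in T}\theta^z=\sum_{b\in T\cap B}h_b .$$
Hence $g_T(\theta)=0$, and $g_T=0$ because $\theta$ is good. But $y\notin T$, so the coefficient of $\Theta^y$ in $g_T$ is $\sum_{b\in T\cap B}\mu_{yb}=f(\operatorname{inc}(y))=1$. ◁

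Let $S'$ be a solution for $G'$ of size at most $k$, and let $S$ be the corresponding vertex set of $G$. Glue $G$ and $G'$ along $X$ to obtain $\widehat G$. Call $P\subseteq V(\widehat G)$ *admissible* if it induces an obstruction, avoids $S\cup S'$, and contains at most one of $z,z'$ for each $z\in Y$.

Suppose that $G-S$ is not Π-free. Then an admissible set exists. Choose one, $P$, that minimizes $|P\cap Y|$. Since $G'-S'$ is Π-free, there is some $y\in P\cap Y$. Put
$$U=\{z\in Y\setminus\{y\}: z\in S\text{ or }z\in P\text{ or }z'\in P\}.$$
As $|P|\le p(x)$, we have $|U|\le\ell$. The claim gives a set $D\subseteq\{z':z\notin U\}$ whose vectors sum to $\operatorname{inc}(y)$. This set avoids $P$ and $S'$, since $y'\notin P$ and $y\notin S$.

Passing to $\widehat G[P\cup D]$ only discards coordinates, so Definition 1 applies to this graph. It shows that $(P\setminus\{y\})\cup D$ contains an obstruction. Its vertex set is admissible and has fewer vertices in $Y$ than $P$, a contradiction. ∎

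The exponent is optimal in its dependence on both $c$ and $p$.

**Theorem 4 (★).** *For all integers $c\ge3$ and $q\ge1$, there is a property Π that satisfies the hypotheses of Theorem 2 with $p(x)=O(x^q)$, such that for every $\varepsilon>0$:*

- *(a) Π-free Deletion has no randomized compression of size $O(x^{c+q-\varepsilon})$ unless NP ⊆ coNP/poly;*
- *(b) it has no pruning kernel with $O(x^{c+q-\varepsilon})$ vertices.*

*Part (a) also holds for $c=2$ and $q=1$.*

For $c=q=1$, the corresponding bound is the known one for Vertex Cover [4].

### 3.2 A generic kernelization

By Theorem 4(b), smaller pruning kernels need more information about Π. We use a bound on how many vertices of $X$ must be deleted in order to put back one vertex of $Y$.

**Definition 5.** A *potential* for Π on $(G,X)$ is a non-decreasing submodular function $\rho:2^Y\to\mathbb Q$ with $\rho(\emptyset)=0$ and the following *repair property*. Let $X'\subseteq X$, $Z\subseteq Y$ and $y\in Y\setminus Z$. If $G[X'\cup Z]$ is Π-free, then $G[X'\cup Z\cup\{y\}]$ can be made Π-free by deleting at most $\rho(Z\cup\{y\})-\rho(Z)$ vertices of $X'$.

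> **Algorithm 1.** Prune$(G,X,\rho)$
>
> 1. Set $Y':=Y$.
> 2. While some $C\subseteq Y'$ has $|C|>\rho(C)$, choose an inclusion-minimal such $C$ and remove one of its vertices from $Y'$.
> 3. Return $G[X\cup Y']$.

**Theorem 6.** *Given a potential that can be evaluated in polynomial time, Algorithm 1 runs in polynomial time. It returns a graph with at most $x+\rho(Y)$ vertices and the same optimum as $G$.*

*Proof.* Submodular function minimization [14] decides whether a given set contains some $C$ with $\rho(C)-|C|<0$. Dropping elements for as long as this remains true produces a minimal $C$. At termination, $|Y'|\le\rho(Y')\le\rho(Y)$.

Consider a step that removes $y\in C$ from the current graph $H$. Clearly $\operatorname{opt}(H-y)\le\operatorname{opt}(H)$. Conversely, let an optimal solution of $H-y$ leave the vertex set $X'\cup Z$. Insert the vertices of $C\setminus Z$ one at a time, applying the repair property each time. The total number of new deletions is at most
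$$\rho(Z\cup C)-\rho(Z)\le\rho(C)-\rho(C\cap Z)<|C|-|C\cap Z|.$$
The last inequality uses the minimality of $C$ and the fact that $y\notin Z$.

So we make at most $|C\setminus Z|-1$ new deletions. We also restore exactly $|C\setminus Z|-1$ vertices that the solution had deleted, and we insert $y$. Thus $\operatorname{opt}(H)\le\operatorname{opt}(H-y)$. ∎

### 3.3 Properties of potentials

**Lemma 7.** *The sum of a potential for Π and a potential for Π′ is a potential for $\Pi\cup\Pi'$.*

*Proof.* Delete the union of the two sets given by the repair property. ∎

Several of our potentials come from polynomials over $\mathbb F_2$ in variables $\xi_w$, $w\in X$. We evaluate them at $z\in Y$ by setting $\xi_w(z)=1$ exactly when $z$ is adjacent to $w$. A polynomial *separates $y$ from $Z$* if it is 1 at $y$ and 0 on $Z$.

For a vector space $W$ of polynomials, let $r_W(Z)$ be the dimension of its restriction to $Z$. This is a matroid rank function. Adding $y$ to $Z$ increases it exactly when some member of $W$ separates $y$ from $Z$.

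For $w\in X$ and $\delta\in\mathbb F_2$, let
$$W^c_{w,\delta}=\{(\xi_w+\delta)g:\deg g\le c-1\}.$$
We call the members of these spaces *anchored polynomials of degree $c$*.

**Lemma 8.** *Suppose that the following holds for every graph $H$ with vertex cover $X$ and every vertex $y\notin X$. If $H-y$ is Π-free and $H$ is not, then an anchored polynomial of degree $c$ separates $y$ from the other vertices outside $X$. Then Π-free Deletion has a pruning kernel with $O(x^c)$ vertices.*

*Proof.* Let $\rho$ be the sum of the rank functions of the $2x$ spaces $W^c_{w,\delta}$. Then $\rho(Y)=O(x^c)$.

Given $X',Z,y$, delete each $w\in X'$ for which $W^c_{w,0}$ or $W^c_{w,1}$ contains a polynomial separating $y$ from $Z$. Each deletion is paid for by an increase of a different rank function. The remaining graph has no anchored separating polynomial, so it is Π-free by hypothesis. Hence $\rho$ is a potential, and Theorem 6 applies. ∎

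## 4 Using the framework

### 4.1 Perfect Deletion

Jansen and de Kroon characterize imperfect graphs by rank-4 adjacencies. We show that degree three suffices, even with an anchor. We use the Roussel–Rubio lemma [13], stated as 2.1 in [3], in the special case of an independent set.

**Lemma 9** (Roussel–Rubio). *In a perfect graph, let $(v_0,\dots,v_n)$ be an induced path with $n\ge3$ odd. Let $T$ be an independent set disjoint from the path, all of whose members are adjacent to $v_0$ and $v_n$. Then some internal vertex of the path is adjacent to all of $T$, or some $u\in T$ has exactly the neighbors $v_0,v_1,v_n$ on the path.*

In the terminology of [3], a $T$-complete edge gives the first outcome. A leap gives the second. So does an odd antipath when $n=3$: take $u$ to be the vertex next to $v_2$ on it.

**Lemma 10.** *Let $H$ have vertex cover $X$, and let $y\notin X$. If $H-y$ is perfect and $H$ is not, then an anchored polynomial of degree 3 separates $y$ from $Z=V(H)\setminus(X\cup\{y\})$.*

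*Proof.* There is an odd hole or odd anti-hole $(y,v_0,\dots,v_n)$ in $H$, where $n\ge3$ is odd. Add a new false twin of each vertex of $Z$, and let $D$ be the set of new vertices. Odd holes and odd anti-holes contain no false twins, so $H-y$ stays perfect. It suffices to separate $y$ from $D$.

Write $\xi_i=\xi_{v_i}$ if $v_i\in X$, and $\xi_i=0$ otherwise. In both cases $\xi_i$ describes adjacency to $v_i$ on $D\cup\{y\}$. We will find a separating polynomial $(\xi_i+\delta)g$ with $\deg g\le2$. If $v_i\notin X$, its first factor is the constant 1, and we replace that factor by $\xi_w$ for a neighbor $w$ of $y$.

*Case 1: an odd hole.* Apply Lemma 9 to the set $T$ of common neighbors of $v_0$ and $v_n$ in $D$. If an internal vertex $v_i$ is adjacent to all of $T$, then $\xi_0\xi_n(1+\xi_i)$ separates $y$ from $D$. Otherwise take $u$ as in the lemma and put
$$f=\xi_0(1+\xi_1)(\xi_{n-1}+\xi_n).$$
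Then $f(y)=1$. Suppose that $f(z)=1$ for some $z\in D$. Then $z$ is adjacent to $v_0$, not to $v_1$, and to exactly one of $v_{n-1},v_n$.

- If $z$ is adjacent to $v_{n-1}$, then $(v_0,u,v_n,v_{n-1},z)$ is a hole of length five.
- If $z$ is adjacent to $v_n$, let $i>0$ be least such that $z$ is adjacent to $v_i$. The hole $(z,v_0,\dots,v_i)$ shows that $i$ is even, so $2\le i\le n-3$. Then $(u,v_1,\dots,v_i,z,v_n)$ is a hole of odd length $i+3$.

Both outcomes contradict the perfection of $H-y$.

*Case 2: an odd anti-hole.* We work in the complement, where $(v_0,\dots,v_n)$ is an induced path and $D$ is a clique. Put $\eta_i=1+\xi_i$ and $S(z)=\{i:\eta_i(z)=1\}$. Thus $S(y)=\{0,n\}$. The complement of $H-y$ has no odd hole, so for $z,z'\in D$ and $i<j$:

- (a) if $S(z)\cap[i,j]=\{i,j\}$, then $j-i$ is 1 or even;
- (b) if $S(z)\cap[i,j]=\{i\}$ and $S(z')\cap[i,j]=\{j\}$, then $j-i$ is odd.

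For even $b\in[2,n-1]$, define
$$Q_b=\sum_{\substack{0<j<b\\ j\text{ odd}}}(1+\eta_j)(\eta_{j-1}+\eta_{j+1}).$$
We have $Q_b(y)=1$.

For $z\in D$, split $[0,b]\setminus S(z)$ into maximal runs of consecutive integers. Each run contributes to $Q_b(z)$ the number of even elements of $S(z)\cap[0,b]$ that border it. By (a), a run bordered on both sides contributes 0 or 2. So if $Q_b(z)=1$, there is an even $e$ such that

- (I) $0<e\le b$ and $S(z)\cap[0,e]=\{e\}$, or
- (II) $0\le e<b$ and $S(z)\cap[e,b]=\{e\}$.

Suppose first that $S(z^*)=\{0\}$ for some $z^*\in D$. Then $\eta_nQ_{n-1}$ separates $y$ from $D$. Indeed, (I) contradicts (b) for $z^*$ and $z$. If $n\in S(z)$, then (II) contradicts (a) on $[e,n]$.

Otherwise every set $S(z)$, $z\in D$, that contains 0 has a second smallest element. If this element is always 1, then $\eta_0(1+\eta_1)$ separates. If not, let $b$ be its largest value, attained by $z^*$. By (a), $b$ is even.

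We claim that $\eta_0Q_b$ separates. Let $0\in S(z)$. Then (I) is impossible. Outcome (II) with $e=0$ contradicts the maximality of $b$. Outcome (II) with $e>0$ contradicts (b) for $z$ and $z^*$ on $[e,b]$. ∎

Lemmas 8 and 10 give the kernel.

**Theorem 11.** *Perfect Deletion has a kernel with $O(x^3)$ vertices and $O(x^4)$ bits.*

**Theorem 12 (★).** *For every $\varepsilon>0$, Perfect Deletion has no randomized compression of size $O(x^{4-\varepsilon})$ unless NP ⊆ coNP/poly.*

### 4.2 AT-free Deletion

The characterization in [9] has rank 8. Here quadratic polynomials suffice. This is related to the theorem of Fulkerson and Gross [7] that pairwise intersection sizes determine the consecutive-ones property.

We use a theorem of Tucker [18]. If a bipartite graph has no asteroidal triple within its side $Z$, then $Z$ has a linear order in which the neighborhood of each vertex of the other side is an interval.

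**Lemma 13.** *Let $X'\subseteq X$ and $Z\subseteq Y$ be such that $G[X'\cup Z]$ is AT-free.*

1. *The vertices of $Z$ have at most $2x+1$ distinct neighborhoods in $X'$.*
2. *Let $y\in Y$ and $R\subseteq X'$. If $N(z)\cap R\ne N(y)\cap R$ for all $z\in Z$, then a polynomial of degree at most 2 in the variables of $R$ separates $y$ from $Z$.*

*Proof.* Deleting the edges inside $X'$ does not change the neighborhoods of vertices of $Z$, so it creates no asteroidal triple within $Z$. Order $Z$ by Tucker's theorem. Along this order, adjacency to each $w\in X'$ changes at most twice. This proves the first part.

Close the order into a cycle, and put $\delta_w=\xi_w+\xi_w(y)$. Each set $J_w=\{z\in Z:\delta_w(z)=1\}$ is an arc of the cycle, and the arcs with $w\in R$ cover $Z$. Choose a minimal $R'\subseteq R$ whose arcs cover $Z$.

No point lies in three of these arcs. Otherwise the two that reach furthest from it in the two directions would cover the third. So at each $z\in Z$, exactly one or two of the $\delta_w$ with $w\in R'$ equal 1. At $y$ they all vanish. The required polynomial is
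$$1+\sum_{w\in R'}\delta_w+\sum_{\{w,w'\}\in\binom{R'}2}\delta_w\delta_{w'}.\qquad∎$$

These polynomials need not be anchored. Instead, we use that a vertex which is expensive to put back is still separated on a small sample of $X$.

The combined hitter in [8, Appendix C] uses $O(s+\log(1/\delta))$ random bits to produce $O(\log(1/\delta)/\gamma)$ points of $\{0,1\}^s$ in polynomial time. They meet any fixed set of density at least $\gamma$ with probability at least $1-\delta$. Embed $X$ in $\{0,1\}^{\lceil\log_2x\rceil}$, take $\gamma=t/(2x)$ and $\delta=1/(4x+2)$, and enumerate all seeds. This gives the following.

**Proposition 14.** *For $t\in[x]$, one can compute in polynomial time a list $\mathcal H_t$ of subsets of $X$, each of size $O((x/t)\log x)$, such that every subset of $X$ of size at least $t$ is disjoint from at most a $1/(4x+2)$ fraction of the list.*

**Theorem 15.** *The property of containing an asteroidal triple has a polynomial-time computable potential with $\rho(Y)=O(x^2\log x)$. Hence AT-free Deletion has a kernel with $O(x^2\log x)$ vertices.*

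*Proof.* Let $W(R)$ be the space of polynomials of degree at most 2 in the variables of $R$. With $t$ ranging over the powers of two in $[x]$, put
$$\rho(Z)=x\min\{1,|Z|\}+\sum_t\frac{4t}{|\mathcal H_t|}\sum_{R\in\mathcal H_t}r_{W(R)}(Z).$$
This function is non-decreasing and submodular, and
$$\rho(Y)=O\Big(x+\sum_t t\cdot\min\{x,(x/t)\log x\}^2\Big)=O(x^2\log x).$$

We check the repair property. If $Z=\emptyset$, the first term pays for deleting all of $X'$. Otherwise let $\Delta_z\subseteq X'$ be the set on which the adjacencies of $y$ and $z$ differ, and let $d=\min_{z\in Z}|\Delta_z|$.

Delete a smallest set $\Delta_z$. Then $y$ becomes a false twin of $z$, and the graph is AT-free. Indeed, an asteroidal triple cannot contain both twins, and any other asteroidal triple would survive identifying them.

It remains to pay for $d$ deletions when $d\ge1$. Choose $t$ with $t\le d<2t$. By Lemma 13 there are at most $2x+1$ distinct sets $\Delta_z$, so at least half of the sets $R\in\mathcal H_t$ meet all of them. For each such $R$, Lemma 13 applied to $R\cap X'$ shows that $r_{W(R)}$ increases. Hence $\rho$ increases by at least $2t>d$. The kernel follows from Theorem 6. ∎

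### 4.3 Even-hole-free and Wheel-free Deletion

For these problems it is enough to count common neighbors. Define
$$\rho_c(Z)=\sum_{A\in\binom Xc}\min\{2,\ |\{z\in Z:A\subseteq N(z)\}|\}.$$
This function is non-decreasing and submodular, and $\rho_c(Y)\le2\binom xc$.

**Lemma 16.** *The function $\rho_2$ is a potential for containing a hole, and also for containing an even hole. The function $\rho_3$ is a potential for containing an induced wheel.*

*Proof.* Given $X',Z,y$, consider each $c$-set $A\subseteq N(y)\cap X'$ with fewer than two common neighbors in $Z$. Its term increases by one when $y$ is added, and we delete one vertex of $A$. Afterwards, any $c$ remaining neighbors of $y$ have two common neighbors in $Z$. Any remaining obstruction contains $y$.

If $y$ lies on a hole, its two neighbors on the hole are nonadjacent. With two common neighbors in $Z$ they induce a $C_4$ in $G[X'\cup Z]$, a contradiction.

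For wheels we use an observation from [9]: every vertex of a wheel has three neighbors that induce a triangle or a path. If $y$ lies in a wheel, these three vertices and their common neighbors in $Z$ give an induced $W_3$ or $W_4$ in $G[X'\cup Z]$. This is again a contradiction. ∎

Theorem 6 now gives the upper bounds.

**Theorem 17.** *Even-hole-free Deletion has a kernel with at most $x^2$ vertices. Wheel-free Deletion has a kernel with at most $x+2\binom x3$ vertices.*

**Theorem 18 (★).** *Let $\varepsilon>0$. Unless NP ⊆ coNP/poly, Even-hole-free Deletion has no randomized compression of size $O(x^{3-\varepsilon})$, and Wheel-free Deletion has none of size $O(x^{4-\varepsilon})$.*

### 4.4 Interval Deletion

**Theorem 19.** *Interval Deletion has a kernel with $O(x^2\log x)$ vertices.*

*Proof.* Interval graphs are exactly the graphs with no hole and no asteroidal triple [11]. By Lemma 7 we may add the potentials of Theorem 15 and Lemma 16. Then Theorem 6 applies. ∎

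**Proposition 20.** *For every $x\ge3$, there is an instance on which every pruning kernel for AT-free Deletion or Interval Deletion keeps $x+\binom x2$ vertices.*

*Proof.* Subdivide each edge of the complete graph on $X$ once, and put $k=x-3$. A solution keeps $m\ge3$ vertices of $X$. The subdivided edges that survive between them form a forest, since a hole of length at least six contains an asteroidal triple. So the solution has size at least
$$x-m+\binom m2-(m-1)=x-2+\frac{(m-2)(m-3)}2>k.$$
Hence this is a no-instance of both problems.

Now discard the vertex subdividing any edge $uv$. Deleting all of $X$ except $u$, $v$ and one more vertex leaves a caterpillar and isolated vertices. This is an interval graph, so the instance has become a yes-instance. ∎

## 5 Conclusion

Properties of rank $c$ whose obstructions have order $O(x^q)$, with $q\ge1$, can be compressed with exponent $c+q$. For integers $c\ge3$ and $q\ge1$, no smaller exponent works for all of them unless NP ⊆ coNP/poly. Under the same assumption, the optimal exponents for Perfect, Wheel-free and Even-hole-free Deletion are 4, 4 and 3, and deterministic kernels attain them.

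Two questions remain open. We do not know how to derandomize Theorem 3. We also do not know the optimal bit size for AT-free Deletion and Interval Deletion, whose obstructions lack the 2-connectivity that our lower bounds use.

## A Appendix

Throughout the appendix, all obstructions of Π are 2-connected, and $F$ is one fixed obstruction. This covers imperfect graphs, even holes, wheels, and cliques on at least three vertices.

### A.1 Switching vertices on and off

The following construction lets a solution choose which part of $X$ is present. A single control circuit would not suffice, because one extra deletion could corrupt it and save many deletions elsewhere. We therefore give each vertex its own copy of the input, and link the copies along a hypercube.

**Lemma 21.** *Let $G$ have vertex cover $X$. For each $u\in X$, let $C_u$ be a Boolean circuit with at most $g$ nodes and fan-in at most two, on a common input $\alpha$. Put $X_\alpha=\{u:C_u(\alpha)=1\}$. In polynomial time one can construct a graph $G^*$ and an integer $K$ such that*
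$$\operatorname{opt}(G^*)=K+\min_\alpha\operatorname{opt}(G[X_\alpha\cup Y]).$$
*The set $X^*=V(G^*)\setminus Y$ is a vertex cover of size $O(xg(g+\log x)^2)$. The integer $K$ and the part added to $G$ depend only on $X$ and the circuits.*

*Proof.* Identify $X$ with a set of nodes of a hypercube that has fewer than $2x$ nodes. Give each node $\nu$ its own copy $\alpha^\nu$ of the input variables. Form the following clauses, each with at most three literals:

1. for each hypercube edge and each input position, two clauses expressing that the two copies agree there;
2. for each $u\in X$, the usual gate clauses for $C_u$ on input $\alpha^u$, with private gate variables and output variable $s_u$;
3. for each $u\in X$, the clause $s_u\vee\neg s_u$.

Let $\Gamma$ have one vertex for each occurrence of a literal. Two occurrences are adjacent if they are complementary or lie in the same clause. Identify the occurrence of $s_u$ in its clause of type 3 with the vertex $u$ of $G$. This adds no edge inside $X$.

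For each edge of $\Gamma$, add a new copy of $F$ and identify one of its edges with that edge. The result is $G^*$. Let $K$ be $|V(\Gamma)|$ minus the number of clauses. There are $O(xg)$ variables, each with $O(g+\log x)$ occurrences, which gives the size bound.

*Upper bound.* Given $\alpha$, set all copies to $\alpha$ and evaluate the circuits. Keep one true occurrence in each clause, and delete the other $K$ vertices of $\Gamma$. The kept vertices are independent in $\Gamma$, and those in $X$ form $X_\alpha$.

Each added copy of $F$ has now lost a vertex, and it is attached to the rest of the graph through at most one vertex. Since obstructions are 2-connected, every remaining obstruction lies in $G[X_\alpha\cup Y]$. An optimal solution for that graph completes the solution.

*Lower bound.* Let $S$ be a solution for $G^*$. It meets every added copy of $F$. In $S\setminus Y$, replace each private vertex of such a copy by an end of the corresponding edge of $\Gamma$. This gives a vertex cover of $\Gamma$. Let $J$ be its complement in $V(\Gamma)$.

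The set $J$ has at most one vertex in each clause. Call a clause *missed* if it has none, and let $\delta$ be the number of missed clauses. Then
$$|S|\ge K+\delta+|S\cap Y|.$$

Choose an assignment that makes all literals in $J$ true. Every clause it violates is missed. Let $\alpha$ be the coordinatewise majority of the copies $\alpha^\nu$, with ties broken arbitrarily. In a hypercube, a set $U$ of at most half of the nodes has at least $|U|$ outgoing edges [5]. Applying this to the minority in each coordinate shows that the number of nodes with $\alpha^\nu\ne\alpha$ is at most the number of violated clauses of type 1.

Now let $u\in X_\alpha\setminus J$ have $\alpha^u=\alpha$. Either one of its clauses of type 2 is violated, or $s_u$ is true. In the latter case its clause of type 3 is missed. Altogether, $|X_\alpha\setminus J|\le\delta$.

Deleting $X_\alpha\setminus J$ and $S\cap Y$ from $G[X_\alpha\cup Y]$ leaves an induced subgraph of $G^*-S$. Hence $\operatorname{opt}(G[X_\alpha\cup Y])\le|S|-K$. ∎

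### A.2 From tables to lower bounds

**Definition 22.** Π *has tables of exponent $e$* if, given $t$, one can construct the following in time polynomial in $t$:

- a set $X$ of size $O(t^{1/e})$ and an integer $\kappa\le|X|$;
- a set $A$ of at least $t$ *addresses*, which are strings of $O(\log t)$ bits, and a set $X_a\subseteq X$ for each $a\in A$;
- circuits of size $(\log t)^{O(1)}$ with input $a$: one that decides whether $a\in A$, and for each $u\in X$ one that decides whether $u\in X_a$;
- for any given $\beta:A\to\{0,1\}$, a graph $G_\beta$ with vertex cover $X$.

We require that $G_{\beta,a}:=G_\beta-(X\setminus X_a)$ has optimum exactly $\kappa$ if $\beta(a)=0$, and more than $\kappa$ if $\beta(a)=1$. We say that $a$ *selects* the vertices of $X_a$.

We use the following case of the Complementary Witness Lemma [4], which allows co-nondeterminism. Let $t(s)$ be a polynomial. Suppose that a polynomial-time nondeterministic algorithm maps any $t(s)$ 3-CNF formulas of length at most $s$ to a string of length $O(t(s))$. Suppose also that some input formula is satisfiable exactly when all computation paths give a string in a fixed language. Then NP ⊆ coNP/poly.

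**Lemma 23.** *If Π has tables of exponent $e$ and $\varepsilon>0$, then Π-free Deletion has no randomized compression of size $O(x^{e-\varepsilon})$ unless NP ⊆ coNP/poly.*

*Proof.* Take $t=s^\gamma$ formulas of length at most $s$ on a common set of $s$ variables, where $\gamma$ is a large integer constant. Assign a formula $\varphi_a$ to each address, using each formula at least once.

For each of the $O(s^3)$ possible clauses $\psi$, let $\beta_\psi(a)=1$ exactly when $\psi$ occurs in $\varphi_a$. Take a separate copy of $G_{\beta_\psi}$, together with $\kappa$ disjoint copies of $F$ that we put into the vertex cover.

Apply Lemma 21 to the disjoint union of all these graphs. The input $\alpha$ consists of an address $a$ and a truth assignment $\sigma$. A string outside $A$ is read as one fixed address. If $\sigma$ falsifies $\psi$, the circuits switch on exactly $X_a$ in the part for $\psi$. Otherwise they switch on exactly its $\kappa$ copies of $F$.

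Obstructions are connected, so the optimum is additive over the parts. Each part costs at least $\kappa$. It costs more exactly when $\psi$ is a clause of $\varphi_a$ that $\sigma$ falsifies. So with budget $K$ plus $\kappa$ per part, we get a yes-instance exactly when some formula is satisfiable.

The parameter is $O(t^{1/e}s^C)$, where $C$ does not depend on $\gamma$. The assumed compression therefore produces $O(t^{1-\varepsilon/e}s^{Ce})$ bits, which is $O(t)$ for large $\gamma$. Treating its random choices as nondeterministic, we obtain NP ⊆ coNP/poly. ∎

### A.3 Proof of Theorem 18 for even holes

Let $X=\{u_i,v_i,w_i:i\in[n]\}$. Every $w_l$ is adjacent to all $u_i$ and all $v_j$, and there are no other edges in $X$. Let $A=[n]^3$ and $\kappa=0$. For $i,j\in[n]$, add a vertex $y_{ij}$ adjacent to $u_i$, to $v_j$, and to each $w_l$ with $\beta(i,j,l)=0$.

The address $(i,j,l)$ selects the path $(u_i,w_l,v_j)$. In $G_{\beta,a}$, the neighborhood of each vertex of $Y\setminus\{y_{ij}\}$ is a clique, so no such vertex lies on a hole. The remaining four vertices form a hole exactly when $\beta(i,j,l)=1$. These are tables of exponent 3, and Lemma 23 applies. ∎

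### A.4 Proofs of Theorem 12 and of Theorem 18 for wheels

Fix $c\ge2$. We first describe a system of *ports*, and then realize it in three ways. The aim is to let a solution delete all but one vertex of a block at a fixed total cost. A bit stored at the surviving vertex can then be read.

**Blocks.** Fix a large constant $d$, and let $\Omega=[m]^d$ and $n=m^d$. Among the tuples $v=(v_1,\dots,v_c)\in\Omega^c$, choose a most frequent matrix of squared distances $r_{ij}=\|v_i-v_j\|^2$. Let $Y$ be the set of tuples with this matrix. Then $|Y|\ge n^c/(dm^2)^{\binom c2}$.

For $j\in[2,c]$, define the *label*
$$\lambda_j(v)=\big(v_j-v_1,\ \langle v_1,v_j-v_1\rangle\big).$$
It takes $O(m^{d+2})$ values. The *block* of $v$ consists of the tuples with the same labels as $v$. These are the translates $(v_1+\tau,\dots,v_c+\tau)\in\Omega^c$ with $\tau$ orthogonal to all $v_i-v_j$. For distinct $v,v'$ in one block, it follows that
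$$v_i'\ne v_i\quad\text{and}\quad\|v_i'-v_j\|^2=r_{ij}+\|\tau\|^2\ne r_{ij}\qquad\text{for all }i,j.\tag{1}$$

**Ports.** Each port has a type in $[c]$, given by its first entry. Some pairs of ports are *linked*, and each $v\in Y$ *matches* some ports.

- There is a *point port* $(i,\omega)$ for each $i\in[c]$ and $\omega\in\Omega$. For $i\ne j$, the ports $(i,\omega)$ and $(j,\omega')$ are linked if $\|\omega-\omega'\|^2=r_{ij}$. The tuple $v$ matches the ports $(i,v_i)$.
- There are *data ports* $(1,w)$ for $w\in[n]$, and $(j,\lambda)$ for $j\ge2$ and each label value $\lambda$. Any two data ports of different types are linked. The tuple $v$ matches the ports $(j,\lambda_j(v))$, and each $(1,w)$ with $\beta(v,w)=1$.

There are no other links or matches. A *gate* is a set of $c$ pairwise linked ports. A tuple *triggers* a gate if it matches all of its ports.

Each port will consist of one or two vertices of $X$. In addition, $X$ contains a separate component $F_\omega\cong F$ for each $\omega\in\Omega$.

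**Addresses.** Let $A=Y\times[n]$ and $\kappa=n$. The address $(v^*,w)$ selects:

- the gate $\{(i,v_i):i\in[c]\}$ for each $v\ne v^*$ in the block of $v^*$;
- the data gate consisting of $(1,w)$ and the ports $(j,\lambda_j(v^*))$;
- the component $F_\omega$ whenever the point port $(1,\omega)$ is not selected.

By (1), the selected gates are disjoint, and no link joins two of them. The gate of $v$ is triggered only by $v$. The data gate is triggered exactly by the block members $v$ with $\beta(v,w)=1$.

To decide whether $(i,\omega)$ is selected, put $\tau=\omega-v_i^*$. Check that $\tau$ is nonzero, that it is orthogonal to all $v_j^*-v_1^*$, and that translating $v^*$ by $\tau$ stays in $\Omega^c$. This test, and all the others required, have circuits of size $(\log m)^{O(1)}$.

**Lemma 24.** *Suppose that the ports are realized so that the following hold for every address.*

- *(a) A selected gate together with a vertex that triggers it induces an obstruction.*
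- *(b) The selected gates, together with any vertices of $Y$ that trigger none of them, induce a Π-free graph.*

*Then Π has tables of every positive exponent $e<c+1$.*

*Proof.* There are $n$ selected point gates and components $F_\omega$ in total. By (a), they give $n$ disjoint obstructions, none of which contains $v^*$. If $\beta(v^*,w)=1$, the data gate and $v^*$ give one more.

If $\beta(v^*,w)=0$, delete the block except for $v^*$, and one vertex of each selected $F_\omega$. These are $n$ deletions, and by (b) they form a solution.

Finally, $|X|=O(m^{d+2})$, and $|A|$ is at least a constant times $m^{d(c+1)-c(c-1)}$. The ratio of these exponents tends to $c+1$ as $d$ grows. ∎

**Cliques.** Let Π be the property of containing $K_{c+1}$. Each port is one vertex, and links and matches are edges. The selected gates induce a disjoint union of $c$-cliques, so (a) and (b) hold.

**Wheels.** Use the same graph with $c=3$. Part (a) holds because $K_4=W_3$.

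In (b), each vertex of $Y$ has at most two neighbors in each selected triangle, so its neighborhood induces a forest. The neighborhood of a port consists of the other two vertices of its triangle, and of independent vertices that are each adjacent to at most one of those two. This is also a forest. So no vertex is the center of a wheel.

**Perfect graphs.** Take $c=3$. A port of type 1 consists of two nonadjacent vertices $u_1,u_4$. A port of type 2 is one vertex $u_2$, and a port of type 3 is one vertex $u_3$. Vertices of different ports are adjacent, except for the pairs $u_1u_3$ and $u_2u_4$ in linked ports.

A vertex of $Y$ is adjacent to both vertices of a port of type 1 if it matches that port, and to neither otherwise. It is adjacent to a port of type 2 or 3 exactly when it does *not* match it.

Each gate induces a path $(u_1,u_2,u_3,u_4)$, and a triggering vertex completes it to a $C_5$. This proves (a). Different selected gates are completely joined to each other.

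For (b), suppose that $O$ is an odd hole or odd anti-hole. We first show that the complement of $O-Y$ is connected.

- If $O$ is a hole, then $O-Y$ is the whole hole, a path on at least four vertices, or a disconnected graph. Each of these has a connected complement.
- If $O$ is an anti-hole, then $Y$ contains at most two of its vertices, and they are consecutive on the complementary cycle.

So $O-Y$ lies within one gate. An anti-hole on at least seven vertices has at least five vertices outside $Y$, and $C_5$ is self-complementary. Hence $O$ is an odd hole. An odd number of its edges lie in the gate, because each of its vertices in $Y$ accounts for two edges.

If three edges lie in the gate, then $O$ consists of the gate and a vertex that triggers it. This is excluded. If one edge lies in the gate, then $O-Y$, which has at least three vertices, has vertex set $\{u_1,u_2,u_4\}$ or $\{u_1,u_3,u_4\}$. Its isolated vertex has two neighbors on $O$ that lie in $Y$. Both are adjacent to $u_1$ and $u_4$, so $O$ contains a 4-cycle, a contradiction.

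Lemmas 23 and 24 now exclude size $O(x^{c+1-\varepsilon})$ for deletion to $K_{c+1}$-free graphs. They exclude size $O(x^{4-\varepsilon})$ for Wheel-free Deletion and Perfect Deletion. ∎

### A.5 Proof of Theorem 4

For $c=2$ and $q=1$, take the property of containing a triangle. It has rank 2: the coordinate for the other two vertices of the triangle provides a replacement in $D$. The lower bound was proved in Appendix A.4.

Now let $c\ge3$. An *$h$-ring*, for $h>c$, consists of a cycle $(r_1,\dots,r_h)$ and *tips* $t_1,\dots,t_h$, where $t_i$ is adjacent to $r_i$ and $r_{i+1}$ (indices modulo $h$). A *loaded ring* has $h^q$ further vertices. Each of them is adjacent to $t_1,\dots,t_{c-1}$ and to one other tip.

Let Π consist of the graphs that contain a diamond ($K_4$ minus an edge) or a loaded ring as a subgraph, not necessarily induced.

**The hypotheses hold.** Every obstruction is spanned by one of these subgraphs, so it is 2-connected. A loaded ring has $2h+h^q$ vertices and a matching of size $h$. Thus we can take $p(x)=x^q+2x+4$.

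For Definition 1, fix such a subgraph $O$ of $H-D$. We may assume that $v$ lies in $O$. All neighbors of $v$ lie in $X$.

If $v$ is one of the further vertices of a loaded ring, it has $c$ neighbors in $O$. The corresponding coordinate shows that some $u\in D$ is adjacent to all of them, and $u$ can replace $v$.

Otherwise $v$ lies in a triangle $\{v,w,w'\}$. The number of common neighbors of $w$ and $w'$ in $D$ is odd. If it is at least three, then $H-v$ contains a diamond. If there is only one, say $u$, then the coordinates with $Q=\emptyset$ and $R=\{w,w',w''\}$ show that $u$ is adjacent to every neighbor $w''$ of $v$. So $u$ can replace $v$.

**The table.** Let $n$ be large and $g=\lceil q\log_2n\rceil$. Start with an $n$-ring, whose tips we call *ordinary*.

Call $1,\dots,c-1$ the *address positions*. Call $c+1,c+3,\dots,c+4g-1$ the *bit positions*, and index them by the pairs $(j,\delta)\in[g]\times\{0,1\}$. At each address or bit position, add $n$ numbered *candidate* tips with the same two neighbors on the cycle as the ordinary tip. All these vertices form $X$, so $|X|=O(n\log n)$.

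Let $A=[n]^c\times[0,n^q-1]$ and $\kappa=0$. For $(b,i)\in A$, write $i$ in binary as $i_1\dots i_g$. Add a vertex $y_{b,i}$ adjacent to:

- candidate $b_j$ at each address position $j$;
- candidate $b_c$ at each bit position $(j,i_j)$;
- if $\beta(b,i)=1$, also candidate $b_c$ at each bit position $(j,1-i_j)$.

The address $a=(b,i)$ selects the cycle and one tip at each position. It takes candidate $b_j$ at address position $j$, candidate $b_c$ at each bit position $(j,1-i_j)$, and the ordinary tip elsewhere.

The only triangles of $G_{\beta,a}$ are the $n$ triangles of the selected ring. So there is no diamond, and the selected ring is the only ring subgraph. The only $c-1$ consecutive tips that all have neighbors in $Y$ are those at the address positions.

Hence $G_{\beta,a}\in\Pi$ exactly when at least $n^q$ vertices of $Y$ are adjacent to all selected address tips and to another selected tip. The vertices with this property are the $y_{b,i'}$ with $i'\ne i$, together with $y_{b,i}$ if $\beta(b,i)=1$. Therefore $G_{\beta,a}$ is Π-free exactly when $\beta(a)=0$.

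Since $|A|=n^{c+q}$, we have tables of every positive exponent below $c+q$. Lemma 23 gives part (a).

**Pruning.** For part (b), take $\beta\equiv1$ and apply Lemma 21 with the address as input, again reading invalid strings as a fixed address. No graph $G_{\beta,a}$ is Π-free, so $(G^*,X^*,K)$ is a no-instance.

Discarding any vertex $y_{b,i}$ makes $G_{\beta,(b,i)}$ Π-free. The added part does not depend on $Y$, so Lemma 21 shows that $(G^*-y_{b,i},X^*,K)$ is a yes-instance. A pruning kernel must therefore keep all $n^{c+q}$ vertices of $Y$, while $|X^*|=n(\log n)^{O(1)}$. ∎
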